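# Heterogeneity can extend criticality to every temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations suggest that heterogeneity widens the range of parameters in which a complex system looks critical. We prove a literal and optimal form of this statement for the equilibrium Ising model with individual temperatures on $\mathbb Z^d$, $d\ge2$. Take any non-degenerate distribution of temperatures. Modifying an independent sample on an arbitrarily small fraction of sites, without changing the distribution, gives a stationary ergodic system with a true critical phase. This phase fills the largest open interval that correlation inequalities allow. Its power laws hold for almost every sample, and their exponents are explicit and satisfy hyperscaling. Exponentially distributed temperatures can be arranged to give the exponents of the critical planar Ising model at every mean temperature. For that distribution we determine all the continuous ways in which the decay exponent can depend on temperature. Finally, a Baire-generic stationary arrangement has zero magnetization and infinite susceptibility on the whole interval.

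## 1 Introduction

Critical systems have correlations at all scales and respond strongly to weak inputs, but criticality usually requires fine-tuning. In the homogeneous Ising model, truncated correlations decay exponentially at every temperature except one (Aizenman et al., 1987; Duminil-Copin et al., 2020).

Sánchez-Puig et al. (2022) proposed that heterogeneity removes the need for tuning. They simulated finite Ising models with Poisson and exponentially distributed temperatures, as well as random Boolean networks, and found that an entropy-based proxy for criticality develops a broader peak. López-Díaz et al. (2022) extended the Boolean network experiments. A broader peak, however, does not establish scale invariance at more than one parameter value.

Related phenomena have a long history. Rare regions produce singularities over a range of temperatures (Griffiths, 1969), and layered disorder can make the averaged susceptibility diverge there (McCoy, 1969). Moretti and Muñoz (2013) proposed such Griffiths phases as a way of stretching criticality in the brain. The closest work on the ordinary lattice is by Chatelain (2014). His simulations of planar models with correlated couplings show algebraic finite-size scaling of disorder averages over an interval, with hyperscaling violated.

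Intermediate phases are also known on trees (Müller-Hartmann and Zittartz, 1974), wedges (Chayes and Chayes, 1986) and hierarchical networks (Hinczewski and Berker, 2006), and for long-range chains (Imbrie and Newman, 1988). For percolation on unimodular random graphs, the susceptibility can diverge before an infinite cluster appears (Beringer et al., 2017). We borrow from the tree-like examples the idea of a hierarchy of bottlenecks.

Here we keep the full lattice and nearest-neighbor interactions, and prescribe the distribution of temperatures. To our knowledge, this is the first proof in that setting of a critical phase with almost sure power laws and exact exponents.

## 2 Results

We first construct a critical phase. We then show that its extent cannot be improved and determine which exponents are possible. Finally, we show that extended criticality is generic. Proofs are in Section 4.

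### 2.1 Value heterogeneity: a critical phase

Give each site $v\in\mathbb Z^d$ the inverse temperature $\beta w_v$, where $w_v>0$ is fixed and $\beta$ is the control parameter. We use the Ising measure with individual temperatures of Sánchez-Puig et al. (2022), treating the two ends of an edge symmetrically:

$$
\mu(\sigma)\propto\exp\Big(\sum_{\{u,v\}:\,u\sim v}J_{uv}\sigma_u\sigma_v\Big),\qquad J_{uv}=\beta\,\frac{w_u+w_v}{2}.
$$

Let $|\cdot|$ be the supremum norm, $\Lambda_R(x)$ the box of radius $R$ around $x$, and $\Lambda_R=\Lambda_R(0)$. We consider four observables:

- $G(x,y)=\langle\sigma_x\sigma_y\rangle$, the infinite-volume correlation with free boundary conditions;
- $\langle\sigma_x\rangle^+_{\Lambda_R(x)}$, the magnetization induced by a plus boundary;
- $\chi_R(x)=\sum_{y\in\Lambda_R(x)}G(x,y)$, whose limit as $R\to\infty$ is the susceptibility;
- $M_x(h)$, the magnetization in the plus state when $h\sum_v\sigma_v$ is added to the exponent.

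For the homogeneous model with coupling $K$, let $K_c$ be the critical value. Its inverse correlation length is

$$
m(K)=-\lim_{n\to\infty} n^{-1}\log\langle\sigma_0\sigma_{ne_1}\rangle_K .
$$

Fix a probability distribution $\rho$ on $(0,\infty)$ that is not a point mass. An *arrangement* of $\rho$ is a stationary random field $w$ in which each $w_v$ has law $\rho$. Let $0\le a<b\le\infty$ be the endpoints of the support of $\rho$, and put

$$
I=\Big(\frac{K_c}{b},\frac{K_c}{a}\Big),\qquad
\psi(\beta)=\begin{cases}m(\beta a)&\text{if }a>0,\\ 1&\text{if }a=0.\end{cases}
$$

**Theorem 1.** *Let $d\ge2$ and $0<\varepsilon<1$. Let $g:I\to(0,\infty)$ be constant or, if the support of $\rho$ is an interval, any continuous nonincreasing function. Put $\eta=\eta(\beta)=g(\beta)\psi(\beta)$.*

*There is an ergodic arrangement $w$ of $\rho$, coupled to an i.i.d. arrangement $w'$ with $\mathbb P(w_0\ne w_0')\le\varepsilon$, such that almost surely the following hold for all $\beta\in I$ and all $x$.*

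1. *The Gibbs measure is unique, and $\langle\sigma_x\rangle^+_{\Lambda_R(x)}=R^{-\eta/2+o(1)}$ as $R\to\infty$.*
2. *$G(x,y)=|y|^{-\eta+o(1)}$ as $y\to\infty$ outside a set of density zero. Without exceptions, $G(x,y)\le|y|^{-\eta/2+o(1)}$.*
3. *If $\eta<d$, the susceptibility is infinite. If $\eta<2$, then*

$$
\chi_R(x)=R^{d-\eta+o(1)},\qquad M_x(h)=h^{\eta/(2d-\eta)+o(1)}\quad(h\downarrow0).
$$

Here $\eta$ is the full decay exponent. The other three exponents are those that hyperscaling predicts from it.

Arbitrarily weak heterogeneity suffices. If $\rho$ has just two values $a<b$, however close, a small constant $g$ gives $\eta<2$ throughout $I$. In the plane the exponent is then

$$
\eta(\beta)=g\cdot\big(-\log\tanh(\beta a)-2\beta a\big).
$$

### 2.2 Arbitrary exponents

The next result applies to every field of temperatures, random or not. Write $U(K)=-\log\tanh K$.

**Theorem 2.** *Suppose that $a\le w_v\le b$ for all $v$.*

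1. *If $\beta<K_c/b$, correlations decay exponentially. If $\beta>K_c/a$, the spontaneous magnetization is positive.*
2. *If $a>0$ and $\beta'<\beta$, then for all $x,y$,*

$$
G_{\beta'}(x,y)\le G_\beta(x,y)^{\,U(\beta'a)/U(\beta a)}.
$$

Part 1 shows that $I$ is optimal up to its endpoints. Part 2 shows that when temperatures are bounded, a positive finite decay exponent must be strictly decreasing in $\beta$. Every exponent is nonincreasing by Griffiths' inequalities, so Theorems 1 and 2 give a classification.

**Corollary.** *Some arrangement of $\rho$ has a positive finite decay exponent that is constant on $I$ if and only if $a=0$.*

*If temperatures are exponentially distributed, then $I=(0,\infty)$. In that case a continuous function $\eta:(0,\infty)\to(0,\infty)$ is the decay exponent of some ergodic arrangement if and only if it is nonincreasing.*

For example, take $d=2$, exponential temperatures and $g\equiv1/4$. At **every** mean temperature, the four observables scale as

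$$
|y|^{-1/4},\qquad R^{-1/8},\qquad R^{7/4},\qquad h^{1/15}.
$$

The homogeneous planar model has these exponents only at its critical point.

### 2.3 Criticality is generic

The arrangement in Theorem 1 is designed, but its qualitative behavior is not exceptional. Give the set of laws of arrangements of $\rho$ the topology of weak convergence.

**Theorem 3.** *For all laws in a dense $G_\delta$ set, almost surely, the Gibbs measure is unique and the susceptibility is infinite at every site for every $\beta\in I$.*

## 3 Discussion

The mechanism turns exponential decay into a power law. The lattice is divided into nested blocks. Each block has a cold shell, which carries correlations with negligible loss, and a hot wall, which insulates its interior except at one thin gap. To travel a distance $R$, a correlation must cross gaps of total length proportional to $\log R$. If the hot material has coupling $K$, the resulting loss $e^{-m(K)\times\text{length}}$ is a power of $R$. This works whenever the cold material is ordered and the hot material is not, which is exactly the interval $I$.

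The results have limits. Our fields are close to independent ones but have long-range correlations, and we make no claim of a critical phase for independent temperatures. Genericity in Theorem 3 is topological. The estimates are asymptotic, and we do not treat Boolean networks.

The results also concern the equilibrium measure, rather than the Metropolis chain in which each site flips using only its own temperature. Sánchez-Puig et al. (2022, Proposition 2) identify the two through detailed balance, but that identity fails. Start with neighboring spins $u,v$ both positive, and flip $u,v,u,v$. The ratio of the forward and backward probabilities of this cycle is $e^{-4\beta(w_u-w_v)}$, so that chain is reversible only for constant $w$. The measure $\mu$ is sampled by the Metropolis chain with couplings $J_{uv}$. Whether the irreversible chain has a critical phase remains open here.

## 4 Methods

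### 4.1 The Ising model

A subscript on $\langle\cdot\rangle$ that names a set means free boundary conditions on that set. We use four standard facts.

**(F1)** Correlations increase when couplings or nonnegative fields increase, or when vertices are merged. Also $G(x,z)\ge G(x,y)G(y,z)$, and $G(u,v)\ge\tanh J_{uv}$ for neighbors (Griffiths, 1967; Kelly and Sherman, 1968).

**(F2)** Truncated correlations $\langle\sigma_x;\sigma_y\rangle$ are nonincreasing in nonnegative fields (Griffiths et al., 1970).

**(F3)** For $K<K_c$ we have $m(K)>0$ (Aizenman et al., 1987). Supermultiplicativity and the inequality of Messager and Miracle-Solé (1977) give $\langle\sigma_0\sigma_y\rangle_K\le e^{-m(K)|y|}$. Iterating the inequality of Simon (1980) and Lieb (1980) gives

$$
m(K)\ge-\frac1n\log\sum_{|y|=n}\langle\sigma_0\sigma_y\rangle_{\Lambda_n,K}.\tag{1}
$$

For $K>K_c$, the sum in (1) is therefore at least one. For $K<K_c$, the right side is continuous in $K$ and tends to $m(K)$ as $n\to\infty$. Thus $m$ is lower semicontinuous and, being nonincreasing, right-continuous. Finally, $m(K)=\log(1/K)+O(1)$ as $K\to0$, because

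$$
(\tanh K)^n\le\langle\sigma_0\sigma_{ne_1}\rangle_K\le\sum_{j\ge n}(2d\tanh K)^j .
$$

**(F4)** Two-point correlations are connection probabilities in the Fortuin–Kasteleyn (FK) representation, which satisfies the FKG inequality (Grimmett, 2006). Call a translate of $\Lambda_n$ *good* if it contains a cluster that touches all its faces and includes every open path in it of diameter at least $n$. For $K>K_c$ there is $c>0$ such that, for large $n$ and any boundary condition on $\Lambda_{2n}$, the box $\Lambda_n$ is good with probability at least $1-e^{-cn}$. For $d\ge3$ this is due to Pisztora (1996) and Bodineau (2005); see Duminil-Copin et al. (2020, Section 3.1). For $d=2$ it follows from duality and exponential decay.

**Lemma 1.** *In a finite ferromagnet with nonnegative fields, possibly infinite, supported on a set $S$,*

$$
\langle\sigma_x\rangle\le\sum_{u\in S}\langle\sigma_x\sigma_u\rangle_{\text{zero field}}.\tag{2}
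$$

*Consequently, in zero field on a vertex set $W\cup\{\mathrm{in},\mathrm{out}\}$ with the last two vertices nonadjacent,*

$$
\langle\sigma_{\rm in}\sigma_{\rm out}\rangle\le\sum_{u\sim\mathrm{in},\ v\sim\mathrm{out}}\langle\sigma_u\sigma_v\rangle_W.\tag{3}
$$

*Proof.* Switch the fields on one at a time. With $\tau=\tanh h_u$, the field at $u$ raises $\langle\sigma_x\rangle$ by $\tau\langle\sigma_x;\sigma_u\rangle/(1+\tau\langle\sigma_u\rangle)$. By (F2), this is at most the zero-field correlation, which proves (2).

For (3), fix $\sigma_{\rm out}=1$, so that it acts as a field, and apply (2). Then do the same with $\sigma_{\rm in}$ in each resulting term. ∎

**Lemma 2.** *Fix $K>K_c$. There is $C$ such that the following holds for large $k$. If $Q$ is a rectangular box with all sides between $(k-1)^3$ and $e^{k^2}$, and all its couplings are at least $K$, then $\langle\sigma_x\sigma_y\rangle_Q\ge e^{-C\sqrt k}$ for all $x,y\in Q$.*

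*Proof.* By (F1), we may take all couplings equal to $K$. The *depth* of a site in a box is its distance to the complement. Suppose $x$ and $y$ are joined by a lattice path of $P$ sites, all of depth greater than $2n$.

By (F3), each of $x,y$ is FK-connected to distance $n$ with probability at least $(2n+1)^{-d}$. If both connections occur and all boxes of radius $n$ centered on the path are good, then $x$ and $y$ are connected. FKG and (F4) give

$$
\langle\sigma_x\sigma_y\rangle_Q\ge(2n+1)^{-2d}-Pe^{-cn}.\tag{4}
$$

Let $n_1=\lceil\sqrt k\rceil$ and $n_2=\lfloor k^3/5\rfloor$. Any site can be moved to depth greater than $2n_1$ along at most $2dn_1$ edges, each costing a factor $\tanh K$. From there, (4) with $n=n_1$ and $P=O(k^3)$ reaches depth greater than $2n_2$. Any two sites at that depth are joined using (4) with $n=n_2$ and $P\le de^{k^2}$. Multiplying these bounds proves the lemma. ∎

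### 4.2 Nested blocks

#### 4.2.1 Geometry

Put

$$
r_k=k^3,\qquad\lambda_k=\lceil e^k\rceil,\qquad L_k=\lambda_kL_{k-1}+4r_k,\qquad\delta_k=4dr_k/L_k .
$$

Choose the integer $L_0$ so large that $L_k\ge8r_k$ for all $k\ge1$ and $\sum_kk\delta_k\le\varepsilon/2$. Then $\log L_n\sim n^2/2$.

A block of level $0$ is a cube of side $L_0$. A block of level $k\ge1$ is a translate of $[1,L_k]^d$. With $r=r_k$ and a gap length $1\le\ell_k\le r$ chosen below, it has these parts:

- the *shell*, consisting of the sites of depth at most $r$;
- the *core*, consisting of the sites of depth greater than $2r$, tiled by $\lambda_k^d$ blocks of level $k-1$;
- the *plug* $(r,2r-\ell_k]\times(4r,5r]^{d-1}$;
- the *wall* $W$, consisting of all remaining sites.

The *door* is the part of the wall in $(r,2r]\times(3r,6r]^{d-1}$. Thus the plug extends the shell into the door and stops $\ell_k$ sites short of the core. At most a fraction $\delta_k$ of the block lies outside its core.

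#### 4.2.2 Temperatures

Let $\mathcal S$ be the closure of the support of $\rho$ in $[0,\infty]$, with metric $|\arctan s-\arctan t|$. For $s\in\mathcal S$, let $V_k(s)$ be the smallest closed ball around $s$ with $\rho$-mass at least $1/k$. By compactness, the radii tend to zero uniformly in $s$. At level $k$ we require

$$
w\in V_k(b)\text{ on the shell and plug},\qquad w\in D_k\text{ on the door},\qquad w\in V_k(s_k)\text{ on the rest of the wall}.
$$

It remains to choose $D_k$, $\ell_k$ and $s_k$.

If $a>0$, take $D_k=V_k(a)$ and $A_k=1$. If $a=0$, take $D_k=[\alpha_k,2\alpha_k]$ and $A_k=\log(1/\alpha_k)$, where $\alpha_k\to0$ so slowly that $\rho(D_k)\ge1/k$ and $1\le A_k\le\sqrt k$. This is possible for all large $k$, since $\rho$ charges dyadic intervals arbitrarily close to zero. For the remaining $k$, use $D_k=(0,\infty)$ and $A_k=1$.

Set

$$
\Gamma_k=\log(k+2),\qquad\ell_k=\Big\lceil\frac{k\Gamma_k}{2A_k}\Big\rceil,\qquad\kappa_k=\tfrac12k\Gamma_k\psi(\beta).
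$$

Only $\kappa_k$ depends on $\beta$. We have $\ell_k\to\infty$ and $\ell_k=o(r_k)$. For every $\beta\in I$, (F3) gives

$$
\ell_k\,m(\beta\sup D_k)\sim\kappa_k.\tag{5}
$$

Sample the $s_k$ independently in $[a,b]$ with

$$
\mathbb P(s_k\le s)=\min\{1,\ g(K_c/s)/\Gamma_k\}\qquad(a<s<b).
$$

If $g$ is constant, only $a$ and $b$ occur. So $s_k\in\mathcal S$ in both cases of Theorem 1. Since $\sum_k\Gamma_k^2/k^2<\infty$, Kolmogorov's strong law gives, almost surely,

$$
\sum_{k\le n}k\Gamma_k\mathbf 1_{\{s_k\le s\}}\sim g(K_c/s)\log L_n\tag{6}
$$

for all rational $s\in(a,b)$. By monotonicity and continuity, (6) then holds for all $s\in(a,b)$. Fix one such sequence $(s_k)$.

#### 4.2.3 Transmission through one level

In a block of level $k$, merge the core into a vertex $\mathrm{in}$, and the shell and plug into a vertex $\mathrm{out}$. Let $p_k\le1$ be the supremum of $\langle\sigma_{\rm in}\sigma_{\rm out}\rangle$ over all allowed values of $w$.

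The *corner* of a block is its site $(1,\dots,1)$. In the unmerged model, let $q_k$ be the infimum of $G(z,z')$, where $z$ is the corner of the block and $z'$ is the corner of any of its sub-blocks of level $k-1$. This infimum is also taken over all allowed $w$ with values in the support of $\rho$.

**Proposition 1.** *Fix $\beta\in I$ and $a<s^-<K_c/\beta<s^+<b$. As $k\to\infty$,*

$$
p_k\le\exp\big(-(1-o(1))\kappa_k\mathbf 1_{\{s_k\le s^-\}}\big),\qquad
q_k\ge\exp\big(-(1+o(1))\kappa_k\mathbf 1_{\{s_k\le s^+\}}-C\sqrt k\big).
$$

*Proof.* **Upper bound.** Suppose $s_k\le s^-$. For large $k$, all couplings within $W$ are at most a fixed $K'<K_c$. Apply (3). By (F3), the pairs with $|u-v|\ge r/2$ contribute at most

$$
L_k^{2d}e^{-m(K')r/2}\le e^{-c'k^3}.
$$

In any other pair, $v$ is adjacent to the plug, because wall sites adjacent to the shell are at distance at least $r-1$ from those adjacent to the core. There are $O(r^{2d})$ such pairs. Each has first coordinates $u_1=2r$ and $v_1\le2r-\ell_k+1$.

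Put $n=\ell_k-1$. Then $|u-v|\ge n$, and $W\cap\Lambda_n(v)$ lies in the door. Fix to $+1$ all spins of $W$ at distance at least $n$ from $v$. By (F1), (2) and (F3),

$$
\langle\sigma_u\sigma_v\rangle_W\le\sum_{y\in W,\ |y-v|=n}\langle\sigma_v\sigma_y\rangle_{W\cap\Lambda_n(v)}\le(2n+1)^de^{-m(\beta\sup D_k)n}.
$$

Factors polynomial in $k$ are $e^{o(\kappa_k)}$, so (5) proves the first bound.

**Lower bound.** For large $k$, couplings within the shell and plug, and within the union of the sub-block shells, exceed a fixed $K''>K_c$. Edges with one endpoint in these sets have coupling at least $K_c/2$.

The shell is a union of slabs spanning the block. The union of the sub-block shells is a union of slabs of thickness $r_{k-1}$ spanning the core. In either family, slabs perpendicular to different axes meet, so any two sites are linked through at most three slabs. The plug lies in the cold box $[1,2r-\ell_k]\times(4r,5r]^{d-1}$, which meets the shell.

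By Lemma 2, going from $z$ to any site of the shell or plug costs a factor of at worst $e^{-C\sqrt k}$. The same holds for going from $z'$ to any core site adjacent to the wall. It remains to cross the wall.

If $s_k>s^+$, apply Lemma 2 to the cube $(L_k-2r,L_k-r]\times(4r,5r]^{d-1}$. This cube lies in the wall, avoids the door, and touches both shell and core.

Otherwise, cross the $\ell_k$ door sites on a straight line from the plug to the core. The two end edges cost a constant factor. If $a>0$, comparison with the homogeneous model bounds the correlation across these sites below by $e^{-(m(\beta a)+o(1))\ell_k}$. If $a=0$, the edges of the line give $\tanh(\beta\alpha_k)^{\ell_k}$. Both bounds equal $e^{-(1+o(1))\kappa_k}$. ∎

Sum the logarithms of these bounds using (6), note that $\sum_{k\le n}\sqrt k=o(\log L_n)$, and let $s^\pm\to K_c/\beta$. For some $k_1=k_1(\beta)$, and uniformly in $0\le j\le n$, we obtain

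$$
\prod_{j<k<n}p_k\le\Big(\frac{L_j}{L_n}\Big)^{\eta/2}L_n^{o(1)},\qquad\prod_{k_1<k\le n}q_k\ge L_n^{-\eta/2-o(1)}.\tag{7}
$$

#### 4.2.4 A stationary arrangement

We place the blocks by the usual cutting-and-stacking procedure of ergodic theory. Let

$$
\pi_n=\prod_{k>n}(\lambda_kL_{k-1}/L_k)^d,
$$

which increases to one. Sample $N$ with $\mathbb P(N\le n)=\pi_n$. Put the origin uniformly among the sites outside the core of a level-$N$ block, where a level-$0$ block has empty core. For each $k>N$, make the current block an independently and uniformly chosen sub-block of a level-$k$ block.

By induction, conditionally on $N\le n$, the origin is uniform in its level-$n$ block and independent of all later choices. This has three consequences.

First, the origin has depth at most $L_n/n^2$ in that block with probability at most $2d/n^2$. Write $B_n(x)$ for the level-$n$ block containing $x$, and $N(x)$ for the least level at which one exists. By Borel–Cantelli, almost surely, for every $x$ and all large $n$,

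$$
\Lambda_{L_n/n^2}(x)\subset B_n(x)\subset\Lambda_{L_n}(x).\tag{8}
$$

Second, a unit shift changes the law of the pattern by at most $1-\pi_n+O(1/L_n)$ in total variation, for every $n$. So the pattern is stationary.

Third, on $\{N\le n\}$ an invariant event depends only on the choices after level $n$. It therefore agrees almost surely with a tail event, so the pattern is ergodic.

Now let $w'$ be any arrangement of $\rho$, independent of the pattern. Give each site with $N(x)\ge1$ an independent value from $\rho$ conditioned on its prescribed set. Let

$$
\nu=\mathbb P(w_0\in\cdot\,,\ N(0)\ge1),
$$

with total mass $|\nu|$. Each prescribed set at level $k$ has mass at least $1/k$, so

$$
f=d\nu/d\rho\le\sum_kk\delta_k\le\varepsilon/2 .
$$

At a site with $N(x)=0$, keep $w_x=w'_x$ with probability $1-f(w'_x)$. Otherwise draw a new value from $(\rho-\nu)/(1-|\nu|)$. The resulting value at such a site has law $(\rho-\nu)/(1-|\nu|)$.

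Hence $w_0$ has law $\rho$, and $\mathbb P(w_0\ne w_0')\le2|\nu|\le\varepsilon$. If $w'$ is i.i.d., then $w$ is a factor of the product of an ergodic system and an i.i.d. system, so it is ergodic. Nothing else below requires $w'$ to be i.i.d.

### 4.3 Proof of Theorem 1

All almost sure events used in the proof are independent of the choice of $\beta$. Define

$$
F_n(x)=\prod_{N(x)<k<n}p_k,
$$

and let $n(x,y)$ be the least level of a block containing both $x$ and $y$. For fixed $x$, (8) gives $\log L_{n(x,y)}\sim\log|y|$ as $y\to\infty$.

**Upper bounds.** Put $n=n(x,y)$. Keep the walls of $B_k(x)$ for $N(x)<k<n$, and those of $B_k(y)$ for $N(y)<k<n$. Merge each region that they delimit into a single vertex. The result is a chain of walls joined at cut vertices, and zero-field correlations factorize at cut vertices. By (F1),

$$
G(x,y)\le F_n(x)F_n(y).\tag{9}
$$

By (7), this is at most $|y|^{-\eta/2+o(1)}$ for all $y$. It is at most $|y|^{-\eta+o(1)}$ when $N(y)$ stays bounded.

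The same merging gives $\langle\sigma_x\rangle^+_{\Lambda_R(x)}\le F_n(x)$ whenever $L_n\le R$. Taking the largest such $n$ proves the upper bound in part 1. The spontaneous magnetization therefore vanishes everywhere, which implies uniqueness of the Gibbs measure.

**Lower bounds.** Let $z_n(x)$ be the corner of $B_n(x)$. For $n\ge j\ge\max\{k_1,N(x)\}$, (F1) gives

$$
G(x,z_n(x))\ge G(x,z_j(x))\prod_{j<k\le n}q_k.\tag{10}
$$

By (8), we can choose $n$ with $L_n=R^{1+o(1)}$ and $z_n(x)\notin\Lambda_R(x)$. Then $\langle\sigma_x\rangle^+_{\Lambda_R(x)}\ge G(x,z_n(x))$, and (7) completes part 1.

For rational $t>0$, let $E_{j,t}$ be the set of sites $y$ such that $N(y)\le j$ and $w\ge t$ on $B_j(y)$. On this set,

$$
G(y,z_j(y))\ge\tanh(\beta t)^{dL_j}.
$$

Fix $j\ge k_1$, and join $x$ to $y\in E_{j,t}$ through the corner of their common block of level $n(x,y)$. Equations (7), (9) and (10) give $G(x,y)=|y|^{-\eta+o(1)}$ along $E_{j,t}$.

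By the ergodic theorem, each $E_{j,t}$ has a density, and these densities tend to one as $t\downarrow0$ and then $j\to\infty$. A diagonal choice of these sets proves part 2.

**Susceptibility.** Part 2 implies $\chi_R(x)\ge R^{d-\eta-o(1)}$, which diverges if $\eta<d$.

Suppose $\eta<2$. A level-$n$ block $B$ contains at most $\delta_jL_n^d$ sites with $N(y)=j\ge1$, and $\delta_jL_j^{\eta/2}\le4dj^3$. Thus (7) gives

$$
\sum_{y\in B}F_n(y)\le L_n^{d-\eta/2+o(1)}.
$$

Group pairs of sites by the level $k$ of their smallest common block, and apply (9):

$$
\sum_{y\in B_n(x)}G(x,y)\le C_x+\sum_{k\le n}L_k^{d-\eta+o(1)},\qquad
\sum_{y,z\in B}G(y,z)\le\sum_{k\le n}\Big(\frac{L_n}{L_k}\Big)^dL_k^{2d-\eta+o(1)}.
$$

Write $X=\sum_{y\in\Lambda_R(x)}\sigma_y$. Since $\eta<d$, these bounds and (8) yield

$$
\chi_R(x)=R^{d-\eta+o(1)},\qquad\langle X^2\rangle\le R^{2d-\eta+o(1)}.\tag{11}
$$

**Response to a field.** By (F1) and (F2),

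$$
M_x(h)\le\langle\sigma_x\rangle^+_{\Lambda_R(x)}+h\chi_R(x).
$$

Taking $R=h^{-2/(2d-\eta)}$ gives the required upper bound.

For the lower bound, remove the field outside $\Lambda_R(x)$. All zero-field spin correlations are nonnegative, so $\langle\sigma_xe^{hX}\rangle\ge h\chi_R(x)$. By (F2), the second derivative of $\log\langle e^{hX}\rangle$ is at most $\langle X^2\rangle$ for $h\ge0$. Therefore

$$
M_x(h)\ge\frac{\langle\sigma_xe^{hX}\rangle}{\langle e^{hX}\rangle}\ge h\chi_R(x)\,e^{-h^2\langle X^2\rangle/2}.
$$

Take $R=h^{\theta-2/(2d-\eta)}$ with $\theta>0$ small. By (11), the last factor tends to one. Letting $\theta\downarrow0$ completes part 3. ∎

### 4.4 Proof of Theorem 2

Part 1 follows by comparison with the homogeneous models at $\beta b$ and $\beta a$. Part 2 uses a variant of the steepness inequalities of Grimmett and Piza (1997); see also Grimmett (2006, Chapter 2).

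**Proposition 2.** *On a finite graph, let $\phi_\gamma$ be the FK-Ising measure with $\tanh J_e=t_e^\gamma$, where $0<t_e<1$. For every nonempty increasing event $\mathcal A$ and every $\gamma\ge1$, we have $\phi_\gamma(\mathcal A)\le\phi_1(\mathcal A)^\gamma$.*

*Proof.* Write $\phi=\phi_\gamma$, $\tau_e=t_e^\gamma$ and $c_e=\log(1/\tau_e)/(1-\tau_e)$. An open edge has weight $2\tau_e/(1-\tau_e)$, so differentiation gives

$$
\gamma\frac{d}{d\gamma}\log\frac1{\phi(\mathcal A)}=\sum_ec_e\big(\phi(\omega_e\mid\mathcal A)-\phi(\omega_e)\big).\tag{12}
$$

Order the edges. Let $z_e$ be the conditional probability that $e$ is open given the earlier edges, and let $y_e$ be the same probability given also $\mathcal A$. Finite energy and FKG give $\tau_e\le z_e\le y_e$.

The Bernoulli relative entropy $\mathrm{kl}(y\|z)$ is convex in $y$, vanishes at $y=z$, and equals $\log(1/z)$ at $y=1$. Since $\log(1/z)/(1-z)$ is decreasing, we have $\mathrm{kl}(y_e\|z_e)\le c_e(y_e-z_e)$. The chain rule for relative entropy gives

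$$
\log\frac1{\phi(\mathcal A)}=\sum_e\phi\big(\mathrm{kl}(y_e\|z_e)\mid\mathcal A\big)\le\sum_ec_e\big(\phi(\omega_e\mid\mathcal A)-\phi(z_e\mid\mathcal A)\big).
$$

Each $z_e$ is increasing and has mean $\phi(\omega_e)$. By FKG, the right side is at most (12). Hence $\gamma^{-1}\log(1/\phi_\gamma(\mathcal A))$ is nondecreasing. ∎

The function $t\mapsto U(e^t)$ is log-concave. Indeed, it is the tail integral of $t\mapsto y/\sinh y$ with $y=2e^t$, whose logarithmic derivative $1-y\coth y$ is decreasing. Consequently $U(\beta's)/U(\beta s)$ is nondecreasing in $s$ for $\beta'<\beta$.

With $\gamma=U(\beta'a)/U(\beta a)$, it follows that $\tanh(\beta's)\le\tanh(\beta s)^\gamma$ for all $s\ge a$. Apply (F1) and Proposition 2 to the event that $x$ and $y$ are connected, and take the infinite-volume limit. ∎

### 4.5 Proof of Theorem 3

The laws of arrangements of $\rho$ form a closed, tight family, and hence a compact metrizable space. For rational $\beta\in I$, let $\mathcal U_\beta$ be the set of laws satisfying

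$$
\inf_R\mathbb E\langle\sigma_0\rangle^+_{\Lambda_R}=0,\qquad\inf_R\mathbb E\Big[\Big(\sum_{y\in\Lambda_R}\langle\sigma_0\sigma_y\rangle_{\Lambda_R}\Big)^{-1}\Big]=0.
$$

Both integrands are bounded continuous functions of finitely many $w_v$. Thus $\mathcal U_\beta$ is a $G_\delta$ set. By monotonicity in $R$ and stationarity, membership means that almost surely every site has zero spontaneous magnetization and infinite susceptibility.

Given any arrangement $w'$, apply the construction of Section 4.2 with the constant $g=1/\psi(\beta)$. Then $\eta(\beta)=1<d$, so Section 4.3 shows that the law of $w$ lies in $\mathcal U_\beta$. This law converges to that of $w'$ as $\varepsilon\downarrow0$. Hence $\mathcal U_\beta$ is dense.

By Baire's theorem, the intersection over rational $\beta\in I$ is a dense $G_\delta$ set. Magnetization and susceptibility are monotone in $\beta$, so the conclusion extends to all $\beta\in I$. ∎
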